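# Face-hitting dominating sets on every surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francis, Illickan, Jose and Rajendraprasad proved that every plane graph without loops, isolated vertices or 2-faces can be partitioned into two face-hitting dominating sets. We extend this to every surface, assuming only that the edge-width is large in terms of the genus. Such an assumption is necessary. In particular, every triangulation of sufficiently large edge-width has a 2-colouring with no monochromatic face, which answers a question of Kündgen and Ramamurthi.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Surfaces are closed and connected, orientable or not. Embeddings need not be cellular. The *edge-width* of an embedded graph is the length of a shortest noncontractible cycle, or ∞ if there is none. A *2-face* is a face whose boundary walks have total length 2. A vertex set is *face-hitting* if it meets the boundary of every face.

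### Previous results

Francis, Illickan, Jose and Rajendraprasad [7] proved that every plane graph without isolated vertices or 2-faces has a vertex partition into two face-hitting dominating sets. Biedl [1] gave a linear-time algorithm that avoids the Four Colour Theorem, and showed that the ends of a prescribed edge can be put in different parts.

On other surfaces the face-hitting condition alone is already difficult. Kündgen and Ramamurthi [8] asked whether large edge-width guarantees a 2-colouring with no monochromatic face. For a triangulation, this is equivalent to having a spanning bipartite quadrangulation. Positive answers were obtained for Eulerian triangulations by Kündgen and Thomassen [9] and by Nakamoto, Noguchi and Ozeki [12]; see Enami [3] for a recent account. To my knowledge the general case has remained open. It cannot be solved by merging the classes of a 4-colouring, as is done in [7], because there are triangulations of arbitrarily large edge-width that are not 4-colourable [6, 11].

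### New results

**Theorem 1.** For every $g$ there is $w(g)$ with the following property. Let $G$ be embedded in a surface of Euler genus $g$ with edge-width at least $w(g)$, with no isolated vertices and no 2-faces. Then $V(G)$ can be partitioned into two sets, each of which is dominating, is face-hitting, and induces a triangle-free subgraph. If $G$ is simple, we can also require that every vertex of degree at least 3 has at least two neighbours in the other set.

The case $g=0$ contains the theorem of [7]. The main content is the case $g\ge1$.

Call a 2-colouring *good* if no triangle (3-cycle) is monochromatic. The core of the paper is the following.

**Theorem 2.** For every $g$ there is $w_0(g)$ such that every graph embedded in a surface of Euler genus $g$ with edge-width at least $w_0(g)$ has a good colouring.

We also obtain a statement with no width assumption.

**Corollary 3.** For every $g$ there is $C(g)$ with the following property. Let $G$ be an $n$-vertex graph without isolated vertices, embedded in a surface of Euler genus $g$ so that every face is incident with at least three vertices. Then $G$ has two face-hitting dominating sets sharing at most $C(g)$ vertices. One of them has size at most $(n+C(g))/2$.

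The width assumption in Theorem 1 cannot be dropped. If a 2-coloured triangulation has no monochromatic face, exactly two thirds of its edges are bichromatic. This is impossible for $K_6$ in the projective plane and for $K_7$ in the torus.

Nor can $w$ be independent of $g$. Take a connected 3-uniform hypergraph of large girth that is not 2-colourable [4]. Replace its hyperedges by triangles, and choose a rotation system that makes these triangles faces. The resulting embedding has large edge-width. Our bound on $w(g)$ is doubly exponential and has not been optimised.

### Method and conventions

The use of perfect matchings of the dual to colour triangulations is standard; see [1, 9]. On a surface, the matching must also satisfy $g$ parity conditions. We place these conditions on a minimum cut graph, a notion studied in [5]. Local contractions shrink the cut graph to bounded size while keeping its parts far apart. We then show that a matching can be chosen independently on these parts, subject to a single linear equation.

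We use standard facts about embeddings [11]. A closed walk shorter than the edge-width is contractible. In a surface other than the sphere:

- a contractible cycle bounds exactly one closed disc;
- two closed discs with disjoint boundaries are disjoint or nested;
- a 2-connected graph whose cycles are all contractible lies in the disc bounded by one of its cycles (take a cycle whose disc is maximal).

Homology has coefficients in $\mathbb F_2$. We write $N_r(X)$ for the set of vertices at distance at most $r$ from $X$.

## 2. Perfect matchings with prescribed parities

**Proposition 4.** Let $g,s,N\ge1$, and put
$$f=2^g(3s+4),\qquad t=f+g,\qquad q=15N2^N .$$
Let $H$ be a connected simple cubic graph in which every nonempty edge cut of size at most 3 consists of the edges at one vertex. Let $\Gamma$ be a set of at most $N$ edges such that $H-\Gamma$ is connected. Suppose $\Gamma$ is partitioned into *pieces* of at most $s$ edges. Let $\mathcal C$ be a $g$-dimensional binary space of subsets of $\Gamma$. Assume:

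**(A)** Every nonempty $C\in\mathcal C$ meets more than $t$ pieces.

**(B)** Whenever $\Gamma\subseteq Z\subseteq E(H)$ and $|Z|\le q$, some component of $H-Z$ has a vertex set $W$, with $|W|\ge2$, such that any two edges of $\Gamma$ in the same component of $H-W$ belong to the same piece.

Then $H$ has a perfect matching $M$ with $|M\cap C|\equiv|C|\pmod 2$ for all $C\in\mathcal C$.

Besides Tutte's 1-factor theorem, we use three published results.

- **Edmonds [2].** The convex hull of the perfect matchings is given by $x\ge0$, $x(\delta(v))=1$ for all vertices $v$, and $x(\delta(X))\ge1$ for all odd vertex sets $X$.
- **Lovász [10].** Suppose a connected simple graph is not the Petersen graph, has every edge in a perfect matching, and has no nontrivial tight cut. Then every integer vector in the linear span of its perfect matchings is an integer combination of them. (A cut is *tight* if every perfect matching meets it exactly once, and *trivial* if one side is a single vertex.)
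- **Rado [13], deficiency form.** For finite sets of vectors $D_i$, $i\in I$, the largest size of a linearly independent partial transversal is $\min_{J\subseteq I}\bigl(|J|+\operatorname{rank}\bigcup_{i\notin J}D_i\bigr)$.

**Proof.** In a cubic graph $|\delta(X)|\equiv|X|\pmod2$, so every nontrivial odd cut of $H$ has at least 5 edges. By Edmonds' theorem there is a random perfect matching that contains each edge with probability $1/3$. Hence every tight cut has three edges and is trivial.

If $z(\delta(v))=0$ for all $v$, then $\frac13\mathbf 1+\varepsilon z$ also lies in the matching polytope for small $\varepsilon$. By (A), $H$ has more than 15 edges, so it is not the Petersen graph. Lovász's theorem therefore gives:

**(L)** The vector $\mathbf 1$ is an integer combination of perfect matchings with coefficient sum 3. Every integer vector $z$ with $z(\delta(v))=0$ for all $v$ is such a combination with coefficient sum 0.

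**Step 1: choosing $W$.** Call a matching $m\subseteq\Gamma$ *bad* if it is not of the form $M\cap\Gamma$ for a perfect matching $M$. For bad $m$, the graph $H_m=H-\Gamma-V(m)$ has even order and no perfect matching. By Tutte's theorem, fix $S=S_m$ such that $H_m-S$ has at least $|S|+2$ odd components.

For a component $X$ of $H_m-S$, let $d(X)$ be the number of edges of $H$ leaving $X$. Let $e(S)$ be the number of edges of $H$ inside $S$. An edge leaving a component ends in $S$, ends in $V(m)$, or belongs to $\Gamma\setminus m$. Therefore
$$\sum_X d(X)\le 3|S|-2e(S)+4N .$$
Singleton components have $d(X)=3$. Other odd components have $d(X)\ge5$: if the complement of $X$ were a single vertex, we would have $S=m=\emptyset$ and $H-\Gamma$ would be disconnected. Subtract 3 for each odd component, and use $d-3\ge 2d/5$ for $d\ge5$. This shows that at most $10N$ edges lie inside $S$ or leave a non-singleton component.

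Let $Z$ consist of these edges, for all bad $m$, together with all edges having an end in $V(\Gamma)$. Then $|Z|\le 10N2^N+5N\le q$. Let $H_W$ be the component of $H-Z$ given by (B), with vertex set $W$. Since $|W|\ge 2$, it is disjoint from $V(\Gamma)$. By the choice of $Z$, for each bad $m$ one of the following holds:

1. $W$ lies in a single component of $H_m-S_m$.
2. Every vertex of $W\setminus S_m$ is a singleton component of $H_m-S_m$, and $(W\cap S_m,\,W\setminus S_m)$ is the bipartition of $H_W$.

If $H_W$ is bipartite, let $\sigma$ be $+1$ on one class, $-1$ on the other, and $0$ outside $W$. Otherwise let $\sigma\equiv0$.

**Step 2: one equation suffices.** A *semi-matching* is a set $Y\subseteq E(H)$ with degree exactly 1 at every vertex outside $W$. Define
$$\theta(Y)=\frac12\sum_{uv\in E(H)}\bigl(3\cdot\mathbf 1_Y(uv)-1\bigr)\bigl(\sigma(u)+\sigma(v)\bigr)=\frac32\sum_{v}\sigma(v)\bigl(\deg_Y v-1\bigr). \tag{1}$$

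*Claim. If $\theta(Y)=0$, then the matching $m=Y\cap\Gamma$ is not bad.*

Suppose it is bad. Put $S=S_m$, and let $o\ge|S|+2$ be the number of odd components of $H_m-S$. All edges of $Y\setminus m$ belong to $H_m$. So each odd component disjoint from $W$ sends an edge of $Y$ to $S$. In case 1, $S$ is disjoint from $W$, and we get $o-1\le|S|$. In case 2, counting the edges of $Y$ between odd components and $S$ gives
$$o+\sum_{v\in W\setminus S}(\deg_Yv-1)\le |S|+\sum_{v\in W\cap S}(\deg_Yv-1).$$
The two sums are equal because $\theta(Y)=0$, so $o\le |S|$. Both cases are contradictions, and the claim follows.

For an edge set $Y$, let $h(Y)\in\mathcal C^*$ be the functional $C\mapsto|Y\cap C|\bmod2$. Put $h_0=h(E(H))$. By the claim, it suffices to find a semi-matching with $\theta(Y)=0$ and $h(Y)=h_0$.

**Step 3: cells.** Partition $E(H)$ into *cells* as follows. The edges incident with a component of $H-W$ form one cell. Each edge with both ends in $W$ is a cell by itself. By (B), a cell meets at most one piece, so it contains at most $s$ edges of $\Gamma$.

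A *state* of a cell $R$ is a subset of $R$ with degree 1 at every vertex of the corresponding component. For a cell inside $W$, both subsets are states. A semi-matching is an arbitrary choice of one state in each cell. Define $\theta$ on states of $R$ by restricting the first sum in (1) to $R$. Then both $\theta$ and $h$ are additive over cells. We need four properties.

**(a)** *The value of $\theta$ on a state is an integer.* If $\sigma\not\equiv0$, then $\sigma(u)+\sigma(v)$ is congruent modulo 2 to the number of ends of $uv$ outside $W$. At each vertex of the component, the three numbers $3\cdot\mathbf 1_Y(e)-1$ sum to zero. So the restricted sum is even.

**(b)** The symmetric difference of two states decomposes into edge-disjoint alternating cycles avoiding $W$, and alternating paths that meet $W$ exactly in their two (possibly equal) ends. Any subfamily of these can be switched. *Each switch changes $\theta$ by $0$ or $\pm3$.*

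**(c)** For our random perfect matching $M$, the state $M\cap R$ has expected $\theta$-value 0. Call $R$ *rigid* if this value is 0 for every perfect matching, and *flexible* otherwise. *A flexible cell has states with $\theta\le-1$ and with $\theta\ge1$.*

**(d)** *For each nonempty $C\in\mathcal C$, there are at least $t$ cells $R$ for which the parity of $|M\cap R\cap C|$ is not constant over perfect matchings $M$.*

By (A), $C$ meets more than $t$ cells. So it is enough to show that at most one nonempty $F\subseteq\Gamma$ meets all perfect matchings with the same parity. Alternating signs along a closed walk of even length give a vector $z$ as in (L). Hence every such walk uses edges of $F$ an even number of times.

If the connected graph $H-\Gamma$ is not bipartite, each $e\in\Gamma$ lies on an even closed walk that uses $e$ once and no other edge of $\Gamma$. Then $F=\emptyset$. If $H-\Gamma$ is bipartite, let $\Gamma_1$ be the set of edges of $\Gamma$ with both ends in one class. The same argument gives $F\subseteq\Gamma_1$. Any two edges of $\Gamma_1$ lie on an even closed walk that uses each of them once and no other edge of $\Gamma$. So $F\in\{\emptyset,\Gamma_1\}$, which proves (d).

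**Step 4: fewer than $f$ flexible cells.** We choose distinct rigid cells $R_1,\dots,R_g$, and in each of them two states induced by perfect matchings, so that the $g$ differences of their $h$-values form a basis of $\mathcal C^*$. This can be done greedily: apply (d) to a nonempty $C$ annihilated by the differences chosen so far, and use $t=f+g$.

In all other cells use the states induced by one fixed perfect matching. The resulting $2^g$ semi-matchings all have $\theta=0$, and they realise every value of $h$. This finishes the case.

**Step 5: at least $f$ flexible cells.** Put $\varphi=(h,\theta\bmod2)\in\mathcal C^*\times\mathbb F_2$. Let $D_R$ be the set of differences of $\varphi$ between states of $R$, and let $D$ be the span of all the $D_R$.

By (d), if we discard fewer than $t$ cells, the remaining sets $D_R$ still have rank at least $g$. So every nonempty $J$ contributes at least $g+1\ge\dim D$ in Rado's formula. Hence $D$ has a basis taken from distinct cells. It follows that the values of $\varphi$ on semi-matchings form a full coset of $D$.

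This coset contains $(h(M),0)$ for every perfect matching $M$, and it is closed under sums with an odd number of terms. By (L), it contains $(h_0,0)$.

Choose a semi-matching $Y$ with $\varphi(Y)=(h_0,0)$ and $|\theta(Y)|$ minimum. By (1), $\theta(Y)$ is a multiple of 6. Suppose it is nonzero. After changing the sign of $\sigma$, we may assume it is positive. By minimality, we cannot make two simultaneous switches that each lower $\theta$ by 3 and have the same effect on $h$. With (b), this has two consequences.

- At most $2^g$ cells are in a state that does not minimise $\theta$ on that cell.
- Every cell has $\theta\le3(s+1)$. Otherwise, comparison with a state having $\theta\le0$ gives at least $s+2$ lowering paths, and two of them avoid $\Gamma$.

By (c), a minimising state has $\theta\le0$, and it has $\theta\le-1$ if the cell is flexible. Thus
$$\theta(Y)\le 2^g\cdot3(s+1)-(f-2^g)=0,$$
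a contradiction. So $\theta(Y)=0$. ∎

## 3. Shrinking a path inside a disc

In a *triangulation* of a surface or of a disc, every face is a disc bounded by a 3-cycle. A triangulation is *clean* if it is simple and every triangle bounds a face.

Consider a triangulation of a non-spherical surface with edge-width at least 4, or of a disc with boundary length at least 4. Here we also allow faces bounded by 2-cycles. To *clean* it, repeat the following operations as long as possible:

- delete the nonempty interior of a disc bounded by a 2-cycle or a 3-cycle;
- delete a non-boundary edge of a face of length 2.

**Lemma 5.** Cleaning produces a clean triangulation, and every good colouring of it extends to a good colouring of the original graph. A path whose ends survive remains a path when its deleted vertices are omitted.

**Proof.** The result is clean by construction. Adjacent surviving vertices stay adjacent, and each deleted region is bounded by a clique. This gives the statement about paths.

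To undo the deletion of a disc interior, properly 4-colour the graph in the closed disc, using the Four Colour Theorem. Its two or three boundary vertices get distinct colours, and at most two of them agree in the given good colouring. So the four colours can be merged in pairs to match the given colouring on the boundary. No triangle with a vertex inside the disc is then monochromatic. Restoring a parallel edge does no harm. ∎

In a clean triangulated disc, the neighbours of an interior vertex form an induced cycle of length at least 4. We use two kinds of induced stars.

**(E)** Let $u$ be an interior vertex of even degree, and let $x$ be a neighbour. Take the star with centre $u$ whose leaves are the alternate neighbours of $u$, including $x$.

**(O)** Let $u,v$ be adjacent interior vertices of odd degree, and let $x\ne v$ be a neighbour of $u$. The vertices $u,v$ have exactly two common neighbours $y,z$. The neighbours of $u$ other than $v$ form a $y$–$z$ path with an even number of vertices. Take its alternate vertices, including $x$, as the leaves of a star at $u$. Exactly one of $y,z$ is a leaf, say $y$. In the same way, take the star at $v$ that contains $z$ and not $y$. The two stars are disjoint.

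In both cases, every face incident with a centre contains a star edge. If the stars avoid the boundary, a *reduction* consists of contracting each star and then cleaning. No loop is created, since the stars are induced.

**Lemma 6.** Every good colouring of the reduced disc agrees on the boundary with a good colouring of the original disc.

**Proof.** Undo the cleaning by Lemma 5. Give the leaves of each star the colour of the contracted vertex, and give its centre the other colour. A face incident with a centre contains a star edge, which is bichromatic. Every other face corresponds to a triangle of the contracted graph with the same colours. All triangles of the original disc are faces. ∎

After a sequence of reductions, the *bag* $\beta(v)$ of a vertex $v$ is the set of original vertices contracted into it. We call $v$ *original* if $|\beta(v)|=1$. Every remaining edge is an original edge joining the bags of its ends.

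**Lemma 7.** Let $\Delta$ be a clean triangulated disc. Let $P=p_0\dots p_n$, with $n\ge10$, be an induced path meeting the boundary exactly in its ends. Suppose $Q=p_5\dots p_{n-5}$ has distance at least 5 from the boundary. Then some sequence of reductions gives a disc $\Delta'$ containing a $p_0$–$p_n$ path $P'$ with the following properties. (Neighbourhoods are taken in $\Delta$.)

1. $P'$ has at most 12 vertices and meets the boundary only in its ends.
2. Every non-original vertex lies on $P'$, and its bag lies in $N_2(Q)$.
3. $V(P)$ can be partitioned into intervals $I(v)$, $v\in V(P')$, occurring in the order of $P'$, with $\beta(v)\subseteq N_2(I(v))$.

**Proof.** Write $P[i,j]=\{p_i,\dots,p_j\}$. We maintain integers $4\le k\le l\le n-5$ and a $p_0$–$p_n$ path of the form
$$\text{head},\ a,\ b,\ \text{tail},$$
where either or both of the vertices $a,b$ may be absent. The invariant is:

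- the head is a subsequence of $p_0,\dots,p_4$;
- the tail is a subsequence of $p_{l+1},\dots,p_n$;
- all vertices of the current disc other than $a,b$ are original;
- $\beta(a)\subseteq N_2(P[5,k])$ and $\beta(b)\subseteq N_1(P[k+1,l])$.

Initially $k=l=4$, both $a$ and $b$ are absent, and the path is $P$. One round goes as follows.

If $b$ is absent, let $p_i$ be the first vertex of the tail. Stop if $i>n-5$. Otherwise remove $p_i$ from the tail, call it $b$, and set $l=i$.

Let $c=p_j$ be the last tail vertex adjacent to $b$, and drop the earlier tail vertices from the path. Stop if $j>n-5$. Otherwise let $x$ be the predecessor of $b$ on the path, so that $x=a$ if $a$ is present. There are three cases, according to degrees in the current disc.

- *$b$ has even degree.* Contract the star (E) at $b$ that contains $x$. The result is the new $a$, and $b$ becomes absent. Set $k=l$.
- *$b$ and $c$ have odd degree.* Contract the stars (O), with $x$ in the star at $b$. The stars at $b$ and at $c$ become the new $a$ and the new $b$, respectively. Set $k=l$, and then $l=j$.
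- *$b$ has odd degree and $c$ has even degree.* Contract the star (E) at $c$ that contains $b$, and set $l=j$. If the star does not contain $a$, it becomes the new $b$. Otherwise it becomes the new $a$, the vertex $b$ becomes absent, and we set $k=j$.

An original leaf of a star at $b$ is adjacent in $\Delta$ to the old bag of $b$. An original leaf of a star at $c$ is adjacent in $\Delta$ to $p_j$. So the inclusions for the bags are preserved. In particular the new bags lie in $N_2(Q)$, so the stars avoid the boundary.

A star at $b$ contains no tail vertex except possibly $c$. If it contains head vertices, end the head just before the first of them. Since $P$ is induced and $j\ge6$, a star at $c$ contains no head vertex, and no tail vertex other than $c$ and possibly $p_{j+1}$. Remove the absorbed vertices from the tail. We again have a path of the required form. Finally, clean the disc and omit the deleted vertices from the path. By Lemma 5 the invariant still holds.

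Each completed round reduces the number of vertices, so the process stops. At that point the head and the tail each have at most five vertices. This gives properties 1 and 2. For property 3, assign $P[5,k]$ to $a$ and $P[k+1,l]$ to $b$ when they are present, and assign $\{p_i\}$ to each head or tail vertex $p_i$. These intervals are disjoint and correctly ordered. Enlarge them to cover $P$. ∎

## 4. Clean triangulations of large edge-width

Fix $g\ge1$. Put $\kappa=3g+2$ and $s=90g\kappa$, and let $t$ be as in Proposition 4. Define
$$L=t+2,\quad N=39g\kappa(L+1),\quad q=15N2^N,\quad \Lambda=\kappa(q+4),\quad w_0=36g(L+1)(\Lambda+\kappa).$$

**Proposition 8.** Every clean triangulation $T$ of a surface $\Sigma$ of Euler genus $g$ with edge-width at least $w_0$ has a good colouring.

The proof occupies the rest of this section.

### 4.1. A minimum cut graph

Let $K$ be a connected subgraph of $T$ whose cycles generate $H_1(\Sigma)$, with as few edges as possible. By minimality, $K$ has minimum degree at least 2, and its cycle space maps isomorphically onto $H_1(\Sigma)$. So $K$ has no contractible cycle and has exactly one face. By Euler's formula, this face is an open disc.

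The *nodes* of $K$ are its vertices of degree at least 3. If there are none, choose one vertex as a node. The nodes divide $K$ into at most $3g$ *branches*.

We claim that for all $x,y\in V(K)$,
$$d_K(x,y)\le\kappa\, d_T(x,y). \tag{2}$$
It suffices to show that $d_K(x,y)\le\kappa\ell$ whenever $x$ and $y$ are joined by a path $R$ of length $\ell$ with no edge or inner vertex in $K$. There is $F\subseteq E(K)$ such that $F\cup R$ is a null-homologous even subgraph. Cutting the branches at $x$ and $y$ gives at most $\kappa$ parts. The set $F$ is a union of such parts, and it contains an $x$–$y$ path. If we delete the edges and inner vertices of one part of $F$ from $K\cup R$, the graph stays connected and still generates homology. So by minimality each part of $F$ has length at most $\ell$. This proves (2).

Next, suppose $x\in V(K)$ has $K$-distance more than $5\kappa$ from every node. Then for $y\in V(K)$,
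$$d_T(x,y)\le5\quad\Longrightarrow\quad d_K(x,y)=d_T(x,y). \tag{3}$$
Indeed, by (2) a shortest $x$–$y$ path in $K$ contains no node. It is homotopic to a shortest path in $T$, because together they form a closed walk shorter than $w_0$. If the path in $T$ were shorter, exchanging the two paths would contradict minimality.

### 4.2. Segments and their discs

Call a branch *long* if its length is at least $w_0/(3g)=12(L+1)(\Lambda+\kappa)$. Every cycle of $K$ contains a long branch. We choose subpaths of the branches, called *segments*.

- In a long branch, choose $L$ segments, each with more than $12\Lambda$ vertices. Leave exactly $12\kappa$ edges between consecutive segments and at each end of the branch.
- In any other branch of length at least $24\kappa$, choose one segment, leaving exactly $12\kappa$ edges at each end.

Let $Q$ be a segment, and let $P$ be its extension by five edges of $K$ in each direction. By (3), $P$ is induced, $V(K)\cap N_5(Q)=V(P)$, and the ends of $P$ are at distance exactly 5 from $Q$.

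Let $G_Q$ be the union of the boundaries of all faces incident with $N_4(Q)$. It is 2-connected and has vertex set $N_5(Q)$. For each of its vertices $u$, fix a shortest path to a nearest vertex $u^*\in Q$. If $uv$ is an edge, then $d_K(u^*,v^*)\le11\kappa$ by (2), so a shortest $u^*$–$v^*$ path of $K$ lies in $Q$. Together with $uv$ and the two fixed paths, it forms a closed walk shorter than $w_0$. Thus every cycle of $G_Q$ is homotopic to a closed walk in the path $Q$, and is contractible.

So some cycle of $G_Q$ bounds a closed disc $\Delta_Q\supseteq G_Q$. The vertices of $N_4(Q)$ are interior to this disc, so all its boundary vertices are at distance exactly 5 from $Q$. Each component of the topological space $K\setminus P$ avoids $\partial\Delta_Q$, and its union with $P$ contains a cycle of $K$. That cycle is noncontractible, so the component lies outside $\Delta_Q$. Hence $K\cap\Delta_Q=P$, and $P$ meets $\partial\Delta_Q$ exactly in its ends.

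By (2), different segments are at distance at least 12 in $T$. So their discs have disjoint boundaries. The discs are not nested, since each meets $K$ only in its own path $P$. They are therefore disjoint.

### 4.3. The reduced triangulation

Apply Lemma 7 in every disc $\Delta_Q$, and call the resulting triangulation $T'$. By Lemma 6, it suffices to find a good colouring of $T'$.

The triangulation $T'$ is clean. A cycle of length at most 3 through a non-original vertex lies inside one reduced disc, by Lemma 7(2), so it bounds a face. Any other such cycle is a cycle of $T$. It bounds a face of $T$, and this face survives in $T'$.

Replace each path $P$ in $K$ by its path $P'$, obtaining $K'\subseteq T'$. The replacements take place in disjoint discs, so the cycle space $\mathcal C$ of $K'$ still maps isomorphically onto $H_1(\Sigma)$. As before, $K'$ has minimum degree at least 2 and no contractible cycle, and its complement is an open disc. Put $I(v)=\{v\}$ for vertices of $K'$ outside the paths $P'$. As an abstract graph, $K'$ is $K$ with every interval $I(v)$ contracted.

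For each segment of a long branch, *mark* one vertex $v\in V(P')$ with $|I(v)|>\Lambda$. Such a vertex exists because $P'$ has at most 12 vertices. Let $\Gamma=E(K')$. Split each marked vertex into two leaves, and call the edge sets of the resulting components *pieces*.

In $K'$, a long branch has at most $12\kappa(L+1)+L$ edges, and any other branch has at most $24\kappa+1$. So $|\Gamma|\le N$. A piece contains at most $24\kappa+12\le30\kappa$ edges of each branch, and hence at most $s$ edges in total. Every cycle of $K'$ contains a long branch, so it meets at least $L-1>t$ pieces.

Let $H$ be the dual of $T'$, with edges identified with those of $T'$. Edge cuts of $H$ are even subgraphs of $T'$. Since $T'$ is clean, $H$ is simple and its nonempty cuts of size at most 3 are trivial. The graph $H-\Gamma$ is connected because $K'$ has one face. So all hypotheses of Proposition 4 hold, except that (B) remains to be checked.

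### 4.4. Verification of (B)

Cut $\Sigma$ along $K'$ to obtain a triangulated disc $\Pi$. Each marked vertex gives two *marked corners* on $\partial\Pi$. List the marked corners cyclically as $z_1,\dots,z_r$, where $r\ge2L\ge4$. Let $A_i$ be the closed boundary arc from $z_i$ to $z_{i+1}$. The edges of one arc all come from one piece.

*Claim. Let $X$ be a path in $\Pi$ of length at most $q$, with its ends on $\partial\Pi$ and with no edge or inner vertex on $\partial\Pi$. Then its ends lie on a common arc $A_i$.*

View $X$ in $T'$, where its ends $x,y\in V(K')$ may coincide. Its inner vertices are original. So its edges form a walk in $T$ from $\beta(x)$ to $\beta(y)$. By Lemma 7(3), we can extend this walk inside the discs, by at most two edges at each end, to reach vertices $x^*\in I(x)$ and $y^*\in I(y)$. By (2), these are joined by a path $R$ in $K$ of length at most $\Lambda$. The resulting closed walk has length at most $q+4+\Lambda<w_0$, so it is contractible.

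The path $R$ is too short to pass through the interval of a marked vertex. Since every cycle of $K'$ has at least two marked vertices, the image of $R$ in $K'$ is a path $R'$, which is trivial if $x=y$. It has no marked inner vertex.

Collapsing each of the disjoint discs to a point is a homotopy equivalence. After this collapse, our closed walk in $T$ and the cycle $X\cup R'$ in $T'$ have the same image. So $X\cup R'$ is contractible and bounds a disc $\Theta$.

The graph $K'\cap\Theta$ is a forest containing $R'$, and all its vertices outside $R'$ have degree at least 2. Hence it equals $R'$. So the interior of $\Theta$ is one of the two regions into which $X$ divides $\Pi$. This region is bounded by $X$ and a copy of $R'$, and that copy lies in a single arc. This proves the claim.

Now let $\Gamma\subseteq Z\subseteq E(H)$ with $|Z|\le q$. Let $J$ be the graph in $\Pi$ formed by $\partial\Pi$ and $Z\setminus\Gamma$. Consider a bridge of $\partial\Pi$ in $J$, that is, a chord or a component of $J-V(\partial\Pi)$ with its attaching edges. By the claim, any two of its attachments lie on a common arc. Since $r\ge4$, a single arc contains all of them. Assign the bridge to such an arc.

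Let $J_i$ be the union of $A_i$ and its assigned bridges. The graphs $J_i$ partition $E(J)$. Their only common vertices are the corners $z_i\in J_{i-1}\cap J_i$.

Let $F$ be an even subgraph of $J$. Only $z_i$ and $z_{i+1}$ can have odd degree in $F\cap J_i$. It follows that the parity of the degree of $z_i$ in $F\cap J_i$ does not depend on $i$. Call this parity $\epsilon(F)$. The function $\epsilon$ is additive, and $\epsilon(\partial\Pi)=1$.

For the vertex set $W$ of a component of $H-Z$, let $\partial W$ be the sum modulo 2 of the boundaries of its triangles in $\Pi$. These are even subgraphs of $J$, and their sum is $\partial\Pi$. So some $W$ has $\epsilon(\partial W)=1$. This $W$ contains a triangle at every marked corner. In particular $|W|\ge2$.

For each $i$, a curve from $z_i$ to $z_{i+1}$ through the triangles of $W$ separates the edges of $A_i$ from the other boundary edges of $\Pi$. Hence the triangles of a component of $H-\Gamma-W$ contain boundary edges of at most one arc. So such a component is incident with edges of at most one piece. Two such components joined by an edge of $\Gamma$ are both incident with the piece of that edge. Therefore each component of $H-W$ contains edges of at most one piece. This is (B).

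### 4.5. The colouring

Proposition 4 gives a perfect matching $M$ of $H$ with $|M\cap C|\equiv|C|\pmod 2$ for every cycle $C$ of $K'$. The set $E(T')\setminus M$ meets every face boundary in exactly two edges, and it meets every cycle of $K'$ in an even number of edges.

Face boundaries and cycles of $K'$ together span the cycle space of $T'$. So $E(T')\setminus M$ is an edge cut. Its two sides form a 2-colouring with no monochromatic face, and this colouring is good because $T'$ is clean. Proposition 8 follows. ∎

## 5. Proofs of the main results

**Proof of Theorem 2.** For $g=0$, merge the classes of a proper 4-colouring in pairs. For $g\ge1$, take $w_0$ from Section 4. We extend the graph to a triangulation of edge-width at least $w_0$.

First make the embedding cellular by adding, inside faces, new paths of length $w_0$ (whose ends may coincide). This creates no short cycle. In each face, whose boundary walk has length $k\ge2$, insert $w_0$ concentric $k$-cycles. Join corresponding vertices of consecutive layers, counting the boundary walk as the outermost layer. Add a diagonal to each quadrilateral, and join a new central vertex to the innermost cycle.

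A cycle shorter than $w_0$ through a central vertex stays inside one old face, so it is contractible. Any other cycle projects radially to a homotopic closed walk of no greater length in the old graph. So the edge-width is still at least $w_0$.

Clean this triangulation, apply Proposition 8, and extend the colouring by Lemma 5. ∎

**Proof of Theorem 1.** Put $w(g)=2w_0(g)$. While the graph is disconnected, join two of its components by an edge inside a face. This creates no cycle, splits no face and creates no 2-face. Let $G_1$ be the resulting connected graph.

Every boundary walk of $G_1$ has at least three distinct vertices. Otherwise its edges form a family of parallel edges, which lies in a disc. The walk is also a boundary walk of this family, so it has length 2. Then either $G_1=K_2$, or the walk is a contractible 2-cycle and, by connectivity, its face is an entire side of that cycle. Both cases give a 2-face.

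So each face has three distinct consecutive vertices $x,y,z$ on a boundary walk. Add an edge $xz$ inside the face, alongside the path $xyz$. Doing this in every face at most halves the edge-width. By Theorem 2, $G$ has a 2-colouring with no monochromatic face or triangle.

Among all such colourings, take one with the most bichromatic edges of $G$. Suppose that some vertex $v$ has no neighbour of the other colour, or that $G$ is simple and some $v$ of degree at least 3 has exactly one such neighbour. Then every face and triangle at $v$ contains a neighbour of $v$ with the same colour as $v$. Recolouring $v$ keeps all of these non-monochromatic and increases the number of bichromatic edges, a contradiction. So the two colour classes have all the required properties. ∎

**Proof of Corollary 3.** Put $C(0)=0$ and $C(g)=w_0(g)+2C(g-1)$. Every graph embedded in a surface of Euler genus at most $g$ has a good colouring after the deletion of at most $C(g)$ vertices. Indeed, if Theorem 2 does not apply, delete a shortest noncontractible cycle. Cutting along that cycle shows that the remainder is a disjoint union of at most two graphs of smaller Euler genus, and we use induction.

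Inside each face of $G$, draw a triangle on three distinct incident vertices, and apply this observation. We obtain a set $X$ with $|X|\le C(g)$, and a 2-colouring of $G-X$ in which every face of $G$ avoiding $X$ sees both colours. Among colourings with this property, choose one with the most bichromatic edges.

As in the previous proof, every vertex outside $X$ then has a neighbour in $X$ or a neighbour of the other colour. Adding $X$ to both colour classes gives the two required sets. ∎
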